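# Locally free Caldero–Chapoton formulas for orbifolds with arbitrary weights and for all acyclic types

Claude

*Autonomous unpublished manuscript*

**Abstract.** Labardini-Fragoso and Mou proved that the cluster variables of an unpunctured orbifold, for one choice of weights, are locally free Caldero–Chapoton functions of τ-rigid modules. We extend this to arbitrary weights and to punctured orbifolds with boundary. For the new weights the formula can fail for the minimal symmetrizer, but it holds for every proper multiple of it. The same method proves the Geiss–Leclerc–Schröer conjecture for all acyclic skew-symmetrizable cluster algebras.

## 1. Introduction

Let $A$ be a finite-dimensional $\mathbb C$-algebra with primitive idempotents $e_1,\dots,e_n$ and subalgebras $H_i=\mathbb C[\varepsilon_i]/(\varepsilon_i^{m_i})\subset e_iAe_i$. A module $N$ is *locally free of rank* $\mathbf r$ if $e_iN\cong H_i^{r_i}$ for all $i$. Put
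$$F(M)=\sum_{\mathbf r}\chi(\operatorname{Quot}_{\mathbf r}M)\,y^{\mathbf r},$$
where $\operatorname{Quot}_{\mathbf r}M$ is the variety of locally free quotients of $M$ of rank $\mathbf r$. A τ-rigid pair corresponds to a complex of projectives $P^1\to P^0$ [AIR], and its $g$-vector is $[P^1]-[P^0]$. Vector space duality turns these conventions into those of [GLS5, LM], which use submodules and injectives.

Let $B$ be skew-symmetrizable. A cluster variable $x$ equals $\mathbf x^{g_x}F_x(\hat y)$, where $\hat y_k=y_k\prod_jx_j^{b_{jk}}$ [FZ]. Call a τ-rigid pair *reachable* if it is a summand of an iterated mutation of $(0,A)$. We say that $A$ **models** $B$ if there is a bijection from cluster variables to reachable indecomposable τ-rigid pairs such that:

* it preserves $g$-vectors;
* it matches clusters with reachable support τ-tilting pairs;
* the module part $M_x$ of the pair attached to $x$ is locally free.

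We say that **the formula holds** for $x$ if $F(M_x)=F_x$.

### Previous results

*Orbifolds.* Each orbifold point carries one of two weights [FST]. We call the point of *type B* or *type C*, after the cluster type of a polygon containing only that point. Labardini-Fragoso and Mou [LM] constructed models and proved the formula for unpunctured orbifolds all of whose orbifold points have type C. For finite type $C$ see also [FGL].

*Acyclic seeds.* Geiss, Leclerc and Schröer proposed the formula for their algebras $H(C,D,\Omega)$ [GLS1] and proved it in Dynkin type [GLS5]. It was then proved in rank two [Mo], in type $\widetilde C_n$ [LM], and in all affine types [MS].

*Other formulas.* There are formulas that use folding [De] or finite fields [Ru]. Fei [Fei] recently obtained formulas for a large class of matrices, including all acyclic ones, using monodromy traces for species over $\mathbb C((t))$. They concern the generic fibre of an order, whereas $F(M)$ concerns the special fibre.

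### New results

Call a triangulation *admissible* if each puncture and each orbifold point is enclosed, alone, by a loop based on the boundary. Such triangulations exist whenever the boundary is non-empty. If there are no punctures, every triangulation is admissible. In §2 we attach to an admissible triangulation $\kappa$ an explicit $\mathbb C[t]$-algebra $\Lambda(\kappa)$ and a symmetrizer $(d_i)$.

**Theorem A.** *Let $\kappa$ be an admissible triangulation of a connected orbifold with non-empty boundary, any number of punctures, and arbitrary weights. Let $A_c=\Lambda(\kappa)/(t^c)$, with $H_i=\mathbb C[\varepsilon_i]/(\varepsilon_i^{cd_i})$.*

1. *For all $c\ge1$, the algebra $A_c$ models $B(\kappa)$, and all its τ-rigid pairs are reachable.*
2. *If there is no point of type B, the formula holds for all cluster variables and all $c\ge1$.*
3. *For arbitrary weights, the formula holds for all cluster variables and all $c\ge2$.*
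4. *For $c=1$ it holds if one counts only the locally free quotients that are reductions of $\Lambda(\kappa)$-lattices. Without this correction it fails for a square with two points of type B.*

The main theorem of [LM] is the case of (1) and (2) with no punctures, no points of type B, and $c=1$. We do not use it.

**Theorem B.** *For every symmetrizable Cartan matrix $C$, symmetrizer $D$ and acyclic orientation $\Omega$, the locally free Caldero–Chapoton map is a bijection from indecomposable rigid locally free $H(C,D,\Omega)$-modules to non-initial cluster variables.*

Both theorems are deduced from the following one, whose terms are defined in §2.

**Theorem C.** *Let $B$ be mutation equivalent to the matrix $B_0$ of a rigid potential with Jacobian algebra $\Lambda$. There is a module-finite $\mathbb C[t]$-algebra $\Lambda_B$, equal to $\Lambda$ for $B=B_0$, such that $\Lambda_B/(t^c)$ models $B$ for all $c\ge1$. For each cluster variable the formula holds for all sufficiently large $c$.*

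For $B\ne B_0$, "locally free" means free over $\mathbb C[t]/(t^c)$, with $r_i=\dim e_iN/(cd_i)$. For $B=B_0$ and $c\geq2$ this agrees with the usual notion, as one sees on Jordan blocks.

Theorem C covers the non-admissible tagged triangulations of punctured orbifolds with boundary, but with $c$ depending on the cluster variable. Closed orbifolds are not treated.

The proof combines several known ideas. Deforming over $t$ comes from [GLS20], and excluding 2-cycles by rigidity comes from [DWZ1]. Mutation of dg modules comes from [KY, Pl], and the fibration in Lemma 6 comes from [DWZ2]. Lemma 8 extends the change of symmetrizer in [GLS2] to algebras with relations.

## 2. Rigid potentials

Let $O=\mathbb C[t]$, let $O_i=\mathbb C[\varepsilon_i]$ with $\varepsilon_i^{d_i}=t$, and let $R=\prod_iO_i$. Grade these rings so that $\deg t$ is a positive common multiple of the $d_i$. A *lattice* is a module that is free of finite rank over $O$, and $\operatorname{rk}$ denotes $O$-rank.

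Let $\mathbb A$ be a graded $R$-bimodule lattice with $t$ central and $e_i\mathbb Ae_i=0$ for all $i$. It is projective on each side. We regard $e_k\mathbb Ae_j$ as the arrows $j\to k$ and define $B_0$ by
$$b_{jk}=(\operatorname{rk}e_k\mathbb Ae_j-\operatorname{rk}e_j\mathbb Ae_k)/d_j .$$

Let $\lambda:R\to O$ extract the coefficient of $\varepsilon_i^{d_i-1}$ on each $O_i$. The pairing $\lambda(ab)$ is perfect, so it identifies $\mathbb A^*=\operatorname{Hom}_O(\mathbb A,O)$ with both one-sided $R$-duals of $\mathbb A$.

For bimodule lattices $X,Y$, an $R$-central element of $X\otimes_RY$ is the same as a bimodule map $X^*\to Y$. Its transpose is a central element of $Y\otimes_RX$. This defines the rotation of central elements of $\mathbb A^{\otimes m}$.

A *potential* is an $R$-central element $W\in\bigoplus_{m\ge2}\mathbb A^{\otimes m}$ such that $(\sum\varepsilon_i)W$ is homogeneous. Summing the rotations of its components gives a bimodule map $\partial W:\mathbb A^*\to T_R\mathbb A$. The *Jacobian algebra* is
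$$\Lambda=T_R\mathbb A/(\operatorname{im}\partial W)=R\oplus J,$$
where $J$ is generated by $\mathbb A$. We call $W$ **rigid** if $J$ is nilpotent and lies in the span $[\Lambda,\Lambda]$ of commutators. Then $\Lambda$ is finite over $O$ and $\Lambda/[\Lambda,\Lambda]=R$.

**Acyclic seeds.** Given $(C,D,\Omega)$ with $D=\operatorname{diag}(d_i)$, attach to each oriented edge $i\to j$ the sum of $\gcd(c_{ij},c_{ji})$ copies of $O_j\otimes_{\mathbb C[t^{1/g}]}O_i$, where $g=\gcd(d_i,d_j)$. The potential $W=0$ is rigid, and $\Lambda/(t)=H(C,D,\Omega)$ [GLS20].

**Orbifolds.** Let $\kappa$ be admissible. Call the loops enclosing a single puncture or orbifold point *special*, and remove the interiors of their monogons. The other remaining arcs are *ordinary*. Let $Z=\mathbb C[z]$. Put $t=z^2$ if there is a point of type B, and $t=z$ otherwise. Attach to each arc $i$ a ring $R_i$ and a $Z$–$R_i$-bimodule $Y_i$ as follows.

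| arc $i$ | $R_i$ | $Y_i$ |
|---|---|---|
| ordinary | $Z$ | $Z$ |
| special, puncture | $Z\times Z$ | $R_i$ |
| special, type C | $Z[\sqrt z]$ | $R_i$ |
| special, type B | $O$ | $Z$ |

Let $R=\prod R_i$; this determines the $d_i$. A puncture gives two vertices, corresponding to its two tagged arcs.

Each corner of a triangle between two arcs gives an arrow $a:i\to j$, directed by the orientation of the surface. It contributes the summand $\operatorname{Hom}_{R_j}(Y_j,R_j)\otimes_ZY_i$ to $\mathbb A$. Computing ranks shows that $B_0$ is the signed adjacency matrix with the rows of type B and the columns of type C doubled. This is the matrix $B(\kappa)$ of [FST]; compare the species in [GL].

By adjunction, a $T_R\mathbb A$-module is an $R$-module $X$ together with $Z$-linear maps
$$\delta_a:Y_i\otimes_{R_i}X_i\to Y_j\otimes_{R_j}X_j .$$
Define $\Lambda(\kappa)$ by the relations $\delta_b\delta_a=0$ for consecutive arrows in a triangle. Thus each triangle without boundary sides, called *internal*, carries a 3-periodic complex of $Z$-modules. In the setting of [LM], $\Lambda(\kappa)/(t)$ is the opposite of their gentle algebra.

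Every internal triangle has an ordinary side $i$, since otherwise the surface would be closed. The composite $\delta_c\delta_b\delta_a$ on $X_i$ is given by a central element of $\mathbb A^{\otimes3}$ of degree zero. Let $W$ be the sum of these elements, one for each internal triangle. Its derivatives are the relations above.

This potential is rigid. To see this, replace each $R_i$ by the Morita equivalent ring $\operatorname{End}_{R_i}(Y_i)\supset Z$. The algebra is then spanned by words in the vertex rings and the $\delta_a$, and the $\delta_a$ commute with $Z$. A word vanishes unless it changes triangle at each ordinary arc it passes through. A word with this property turns in one direction around a boundary marked point, so its length is bounded. Hence $J$ is nilpotent. For the same reason, every closed word has a rotation that vanishes. Non-closed words are commutators, so $J\subset[\Lambda,\Lambda]$.

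## 3. Silting mutation

Fix a rigid potential. Let
$$\Gamma=T_R(\mathbb A\oplus\mathbb A^*[1]\oplus R[2]).$$
The differential is $\partial W$ on $\mathbb A^*$. It sends the generator of $R[2]$ to the difference of the canonical central elements of $\mathbb A\otimes_R\mathbb A^*$ and $\mathbb A^*\otimes_R\mathbb A$. We shift the internal gradings of the components of $\mathbb A^*$ and $R[2]$ so that the differential is homogeneous.

Over $\overline{\mathbb C(t)}$ the ring $R$ splits. After rescaling generators, $\Gamma$ becomes the Ginzburg dg algebra of an ordinary quiver with potential. Since $\Gamma$ is torsion-free, identities such as $d^2=0$ can be checked there. We have $H^0\Gamma=\Lambda$.

We work in the derived category of internally graded dg $\Gamma$-modules. The spaces $\operatorname{Hom}$ and $\operatorname{Ext}^p(X,Y)=\operatorname{Hom}(X,Y[p])$ are summed over all internal shifts, and internal shifts are suppressed throughout, also in $\operatorname{add}$ and $K_0$. Let $\mathcal D_O$ consist of the objects whose total cohomology is finite over $O$.

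By a *silting object* we mean an iterated silting mutation $T=\bigoplus T_i$ of $\Gamma$ [AI]. Put $\Lambda_T=\operatorname{End}(T)^{\rm op}$. The functor $\operatorname{Hom}(T,-)$ identifies the heart of the $t$-structure of $T$ with graded $\Lambda_T$-modules. The finitely generated ones lie in $\mathcal D_O$.

**Lemma 1.**

1. *$\mathcal D_O\subset\operatorname{per}\Gamma$, and Hom spaces in $\operatorname{per}\Gamma$ are finite over $O$.*
2. *Let $X\in\mathcal D_O$ and $Y\in\operatorname{per}\Gamma$. Then $\operatorname{rk}\operatorname{Ext}^p(X,Y)=\operatorname{rk}\operatorname{Ext}^{3-p}(Y,X)$. The torsion submodules of $\operatorname{Ext}^p(X,Y)$ and $\operatorname{Ext}^{4-p}(Y,X)$ have equal dimension.*
3. *For silting $T$, the $O$-module $\Lambda_T/[\Lambda_T,\Lambda_T]$ is free of rank $\sum d_i$.*

*Proof.* (1) The standard bimodule resolution of the tensor algebra $\Gamma$ is
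$$\mathcal P=\Gamma\otimes_R\mathbb V\otimes_R\Gamma,\qquad \mathbb V=R\oplus\mathbb A[1]\oplus\mathbb A^*[2]\oplus R[3].$$
It is filtered by the four summands of $\mathbb V$. An object $X\in\mathcal D_O$ is perfect over $R$, so $X\simeq\mathcal P\otimes_\Gamma X$ is perfect over $\Gamma$.

We now use Amiot's argument [Am]. If $H^0\Gamma,\dots,H^{1-p}\Gamma$ are finite over $O$, then $\tau_{\le-p}\Gamma$ is perfect. Hence $H^{-p}\Gamma$ is finitely generated over $\Lambda$. Induction on $p$ gives the claim.

(2) Take $X$ cofibrant and put $X^\vee=\operatorname{Hom}_O(X,O)=\operatorname{Hom}_R(X,R)$. The perfect pairing $\mathbb V\otimes_R\mathbb V\to R[3]$, with the usual signs, defines a right $\Gamma$-linear map
$$X^\vee\otimes_\Gamma\mathcal P[-3]\to\operatorname{Hom}_\Gamma(\mathcal P\otimes_\Gamma X,\Gamma).$$
That it is a chain map can be checked over $\overline{\mathbb C(t)}$. There it is the self-duality of the standard resolution of a Ginzburg algebra [K2, Appendix]. It is a quasi-isomorphism on each of the four filtration quotients, because $X$ is perfect over $R$.

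So $\operatorname{RHom}(X,\Gamma)\simeq X^\vee[-3]$. Tensoring with $Y$ gives
$$\operatorname{RHom}(X,Y)\simeq\operatorname{RHom}_O(\operatorname{RHom}(Y,X),O)[-3].$$
Now apply the universal coefficient theorem.

(3) The dg algebras $\Gamma$ and $\operatorname{REnd}(T)^{\rm op}$ are derived Morita equivalent, so they have isomorphic Hochschild homology over $O$ [K1]. Neither has positive cohomology, so for each of them $HH_0=H^0/[H^0,H^0]$. ∎

Let $C_i=\Lambda_T/(1-e_i)$. Let $E_i$ be $C_i$ regarded as an object of the heart, and let $S_i$ be its simple top. Call $T$ **regular** if $C_i\cong O_i$ as $O$-algebras for all $i$. The object $\Gamma$ is regular. For regular $T$ there are exact sequences
$$0\to E_i\xrightarrow{\varepsilon_i}E_i\to S_i\to0.\tag{3.1}$$
Put $\langle Y,X\rangle=\sum(-1)^p\operatorname{rk}\operatorname{Ext}^p(Y,X)$. By Lemma 1(2), this form is antisymmetric on $\mathcal D_O$.

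**Lemma 2.** *Let $T$ be regular, $E=E_k$ and $\bar T=T/T_k$. The minimal $\operatorname{add}T$-resolution of $E$ consists of triangles*
$$\Omega E\to T_k\to E,\qquad\Omega^2E\to U\to\Omega E,\qquad T_k\to V\to\Omega^2E,$$
*where $U,V\in\operatorname{add}\bar T$ have no common summand.*

*Proof.* The multiplicity of $T_j$ in the $p$-th term of the resolution is $\dim\operatorname{Ext}^p(E_k,S_j)$. We compute these spaces.

*Step 1: $j=k$.* The module $E$ is projective among modules supported at $k$, so $\operatorname{Ext}^1(E,E)=\operatorname{Ext}^1(E,S_k)=0$. By (3.1), $\operatorname{Ext}^2(E,E)$ is torsion-free. Lemma 1(2) then shows that $\operatorname{Ext}^p(E,E)$ is $O_k$ for $p=0,3$ and zero otherwise. Hence $\operatorname{Ext}^p(E,S_k)$ is $\mathbb C$ for $p=0,3$ and zero otherwise. In particular $\operatorname{Ext}^2(S_k,S_k)=0$.

*Step 2: there are no 2-cycles.* Suppose that $j\neq k$ and that $\operatorname{Ext}^1(S_k,S_j)$ and $\operatorname{Ext}^1(S_j,S_k)$ are both nonzero. Nonzero classes are represented by linear forms $\alpha$ on $e_j\Lambda_Te_k$ and $\beta$ on $e_k\Lambda_Te_j$, extended by zero. Both Yoneda products vanish by Step 1. So, writing $s_i$ for the character of $S_i$, there are representations of $\Lambda_T$ of the form
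$$\begin{pmatrix}s_k&0&0\\ \alpha&s_j&0\\ u&\beta&s_k\end{pmatrix},\qquad\begin{pmatrix}s_j&0&0\\ \beta&s_k&0\\ v&\alpha&s_j\end{pmatrix}.$$
Matrix multiplication shows that $(u+v)(ab)$ is symmetric in $a$ and $b$, so $u+v$ kills commutators.

Choose $a\in e_k\Lambda_Te_j$ and $b\in e_j\Lambda_Te_k$ with $\beta(a)\alpha(b)\ne0$. Then $(u+v)(ab)\ne0$. So $ab$ gives a nonzero element in the kernel of the surjection
$$\Lambda_T/[\Lambda_T,\Lambda_T]\to\textstyle\bigoplus_i C_i .$$
This is impossible, because both sides are free of rank $\sum d_i$.

*Step 3: $j\ne k$.* Since $\operatorname{Hom}(E_k,S_j)=0$, the module $\operatorname{Ext}^1(E_k,E_j)$ is torsion-free. The same holds with $j$ and $k$ exchanged. By Lemma 1(2), $\operatorname{Ext}^p(E_k,E_j)=0$ for $p\ne1,2$.

Suppose $\operatorname{Ext}^1(S_k,S_j)=0$. Then $\varepsilon_k$ acts injectively and nilpotently on $\operatorname{Ext}^1(E_k,S_j)$, so this space vanishes. By (3.1) and Nakayama's lemma, $\operatorname{Ext}^1(E_k,E_j)=0$ and $\operatorname{Ext}^2(E_k,E_j)$ is torsion-free. By Lemma 1(2), $\operatorname{Ext}^2(E_j,E_k)=0$.

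By Step 2, this argument applies to $(k,j)$ or to $(j,k)$. In either case $\operatorname{Ext}^*(E_k,E_j)$ is torsion-free and concentrated in one of the degrees $1,2$. Then $\operatorname{Ext}^*(E_k,S_j)$ is concentrated in the same degree. ∎

Define $B_T=(b_{jk})$ by $[E_k]=\sum_jb_{jk}[T_j]$. By Lemma 2,
$$U=\bigoplus_jT_j^{[-b_{jk}]_+},\qquad V=\bigoplus_jT_j^{[b_{jk}]_+}.$$
Moreover $d_jb_{jk}=\langle E_k,E_j\rangle=-d_kb_{kj}$. The resolution $\mathcal P\otimes_\Gamma E_k$ shows that $B_\Gamma=B_0$.

The map $U\to T_k$ is a minimal right $\operatorname{add}\bar T$-approximation. The right mutation $T'=\bar T\oplus T'_k$ is defined by the first triangle below, and the octahedral axiom gives the second:
$$T_k'\to U\to T_k,\qquad\Omega^2E\to T_k'\to E[-1].\tag{3.2}$$
Since $\operatorname{Ext}^*(\bar T,E)=0$, the composite $V\to\Omega^2E\to T'_k$ is a right $\operatorname{add}\bar T$-approximation.

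**Lemma 3.** *The right and left mutations at $k$ of a regular $T$ are regular, and both have matrix $\mu_k(B_T)$.*

*Proof.* Consider the right mutation. We first construct surjections $C'_j\to C_j$.

Let $j\ne k$. Every map $T_j\to T'_k$ factors through $V$, and every map $T'_k\to E_j$ factors through $U$. One of $\operatorname{Hom}(U,E_j)$ and $\operatorname{Hom}(V,E_j)$ is zero, so every composite $T_j\to T'_k\to E_j$ vanishes. Hence $\operatorname{End}(T_j)\to C_j$ factors through $C'_j$.

For $j=k$, the space $\operatorname{Hom}(T'_k,E[-1])\cong\operatorname{Hom}(T_k,E)$ is free of rank one over $\operatorname{End}E=C_k$. The action of $\operatorname{End}(T'_k)$ on it gives a homomorphism $C'_k\to C_k$. This is onto, because endomorphisms of $T_k$ extend to the first triangle of (3.2).

By Lemma 1(3), the surjections
$$\Lambda_{T'}/[\Lambda_{T'},\Lambda_{T'}]\to\textstyle\bigoplus C'_j/[C'_j,C'_j]\to\bigoplus O_j$$
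are isomorphisms. So the kernel of $C'_j\to O_j$ lies in the square of the graded radical. By Nakayama's lemma, $C'_j$ is generated over $O$ by one element. It is therefore commutative, and $C'_j\cong O_j$.

For the matrix, let $f_j=\langle-,E_j\rangle$, so that $f_j(T_i)=d_j\delta_{ij}$. For $X,Y\in\mathcal D_O$, the number $\langle Y,X\rangle$ depends linearly on the functional $\langle-,X\rangle$ on $K_0(\operatorname{per}\Gamma)$. By antisymmetry it also depends linearly on $\langle-,Y\rangle$. From $[T'_k]=[U]-[T_k]$ we get $f'_k=-f_k$ and $f'_j=f_j+[b_{kj}]_+f_k$ for $j\neq k$. So row and column $k$ change sign, and for $i,j\ne k$
$$b'_{ij}=b_{ij}+b_{ik}[b_{kj}]_++[-b_{ik}]_+b_{kj}.$$

The duality $\operatorname{RHom}(-,\Gamma)$ turns left mutations into right mutations over $\Gamma^{\rm op}$, which comes from the opposite rigid potential. So the left mutation of $T$ is regular. Its right mutation is $T$, so its matrix is also $\mu_k(B_T)$. ∎

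Thus all silting objects are regular.

## 4. Lattices for cluster variables

An object $P$ is *two-term over $T$* if there is a triangle $P^1\to P^0\to P$ with $P^0,P^1\in\operatorname{add}T$. We take the map $f:P^1\to P^0$ to be radical. Such a $P$ is *presilting* if $\operatorname{Ext}^1(P,P)=0$. Equivalently,
$$\operatorname{End}(P^0)\oplus\operatorname{End}(P^1)\to\operatorname{Hom}(P^1,P^0),\qquad(a,b)\mapsto af-fb,\tag{4.1}$$
is onto. In that case $P^0$ and $P^1$ have no common summand.

Keep the notation of (3.2). Put $M=\operatorname{Hom}(T,P)$ and $M'=\operatorname{Hom}(T',P)$. Write $M_k$, $M'_k$, $M_U$, $M_V$ for the spaces of maps to $P$ from $T_k$, $T'_k$, $U$, $V$. The first triangle of (3.2) shows that the following two conditions, which we call $(*)$, are equivalent:

* $P$ is two-term over $T$, and $T_k$ does not occur in $P^1$;
* $P$ is two-term over $T'$, and $T'_k$ does not occur in the corresponding $P^0$.

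**Lemma 4.** *Assume $(*)$, and let $m$ be the multiplicity of $T_k$ in $P^0$. There are exact sequences*
$$M_k\xrightarrow{\beta}M_U\xrightarrow{\alpha'}M'_k\to0,\qquad M'_k\xrightarrow{\beta'}M_V\xrightarrow{\alpha}M_k\to O^{md_k}\to0.$$
*Moreover, $T_k\to V$ and $T'_k\to U$ are left $\operatorname{add}\bar T$-approximations.*

*Proof.* The first sequence comes from the first triangle of (3.2).

The module $\operatorname{Ext}^*(P,E)$ is free of rank $md_k$ and sits in degree $0$. By Lemma 1(2), $\operatorname{Ext}^*(E,P)$ is free of the same rank and sits in degree $3$. The second triangle of (3.2) now gives $\operatorname{Hom}(\Omega^2E,P)=M'_k$ and $\operatorname{Ext}^1(\Omega^2E,P)=\operatorname{Ext}^3(E,P)$. Applying $\operatorname{Hom}(-,P)$ to $T_k\to V\to\Omega^2E$ gives the second sequence.

For the last claim take $P=\bar T$. ∎

**Lemma 5.** *If $P$ is two-term presilting over $T$ and $M$ is a lattice, then the cokernel of $\beta:M_k\to M_U$ is torsion-free.*

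*Proof.* Put $A=\Lambda_T/(t)$ and $N=M/tM$. The map $\operatorname{Hom}(P^0,M)\to\operatorname{Hom}(P^1,M)$ is onto, so $N$ is τ-rigid. We show that $N$ is also $\tau^{-1}$-rigid.

Write $\hom$ and $\operatorname{ext}$ for complex dimensions, and put
$$p_i=\hom(N,S_i)-\operatorname{ext}^1_A(N,S_i),\qquad q_i=\hom(S_i,N)-\operatorname{ext}^1_A(S_i,N).$$
Minimal presentations and copresentations give the Auslander–Reiten formulas
$$\hom(N,\tau N)=\hom(N,N)-\sum p_i\dim e_iN,$$
$$\hom(\tau^{-1}N,N)=\hom(N,N)-\sum q_i\dim e_iN.$$

Since $M$ is torsion-free, $\operatorname{ext}^l(M,S_i)=\operatorname{ext}^l_A(N,S_i)$ for $l=0,1$. Recording the action of $t$ on an extension gives an exact sequence
$$0\to\operatorname{Ext}^1_A(S_i,N)\to\operatorname{Ext}^1(S_i,N)\to\operatorname{Hom}(S_i,N)\to0,$$
where surjectivity follows by pulling back $M/t^2M$. Also $\operatorname{ext}^l(S_i,N)=\operatorname{ext}^l(S_i,M)+\operatorname{ext}^{l+1}(S_i,M)$, because $t$ kills $S_i$. Hence
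$$\operatorname{ext}^1(S_i,M)=\hom(S_i,N),\qquad\operatorname{ext}^2(S_i,M)=\operatorname{ext}^1_A(S_i,N).$$
Lemma 1(2) now gives $\sum_l(-1)^l\operatorname{ext}^l(M,S_i)=p_i-q_i$. Therefore
$$\sum_i(p_i-q_i)\dim e_iN=\sum_l(-1)^l\operatorname{ext}^l(M,N)=\langle M,M\rangle=0,$$
and $N$ is $\tau^{-1}$-rigid.

So the two terms of the minimal injective copresentation of $N$ have no common summand [AIR, Proposition 2.5]. There are two cases.

If $\operatorname{Hom}(S_k,N)=0$, then $\beta$ is injective modulo $t$, so its cokernel is torsion-free.

Otherwise $\operatorname{Ext}^1_A(S_k,N)=0$, so $\operatorname{Ext}^2(S_k,M)=0$. By (3.1) and Nakayama's lemma, $\operatorname{Ext}^1(E,M)=0$. Thus $M_k\to M_U\to M_V$ is exact, and the cokernel of $\beta$ embeds in the lattice $M_V$. ∎

The graded $\Lambda_T[t^{-1}]$-submodules $K$ of $M[t^{-1}]$ form a projective variety, since $K$ is determined by its components in $\deg t$ consecutive degrees. Define
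$$\Phi(M)=\int y^{\mathbf r}\,d\chi(K),\qquad r_i=\operatorname{rk}e_i(M[t^{-1}]/K)/d_i .$$
We regard the $y_i$ as positive real numbers, so that rational exponents are allowed. The constant term of $\Phi(M)$ is $1$.

Say that $P$ **realizes** a cluster variable $x$ at $T$ if $M$ is a lattice, $-[P]=g_x$ in the basis $([T_j])$, and $\Phi(M)=F_x$. Here $g_x$ and $F_x$ refer to an initial seed with matrix $B_T$. At $T'$ we use the seed mutated at $k$.

**Lemma 6.** *A presilting $P$ satisfying $(*)$ realizes $x$ at $T$ if and only if it realizes $x$ at $T'$.*

*Proof.* The modules $M$ and $M'$ agree away from $k$. By Lemma 4, $M'_k=\operatorname{coker}\beta$, and $M_k$ is an extension of a lattice by $\operatorname{coker}\beta'$. So Lemma 5, applied to $T$ and to $T'$, shows that $M$ is a lattice if and only if $M'$ is.

Next we prove
$$\Phi(M)(y)=(1+y_k)^m\,\Phi(M')(y'),\tag{4.2}$$
where $y'_k=y_k^{-1}$ and $y'_j=y_jy_k^{[b_{kj}]_+}(1+y_k)^{-b_{kj}}$ for $j\ne k$.

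Invert $t$. Fix a graded $\operatorname{End}(\bar T)$-submodule $L$ of $\operatorname{Hom}(\bar T,P)$, and define $r_j$ for $j\neq k$ from the quotient as above. Put
$$u=\operatorname{rk}(M_U/L_U)/d_k=\sum_j[b_{kj}]_+r_j,\qquad v=\operatorname{rk}(M_V/L_V)/d_k=\sum_j[-b_{kj}]_+r_j .$$
By the approximation properties, the submodules of $M$ restricting to $L$ are given by the graded $\operatorname{End}(T_k)$-submodules of $M_k$ lying between
$$K_-=\alpha(L_V)\quad\text{and}\quad K_+=\beta^{-1}(L_U).$$
The quotient $K_+/K_-$ is a graded $\mathbb C[\varepsilon_k^{\pm1}]$-module. If its rank over this ring is $s$, its graded submodules form a union of products of Grassmannians, with generating function $(1+y_k)^s$. The same holds for $M'$, with $K'_-=\alpha'(L_U)$ and $K'_+=\beta'^{-1}(L_V)$.

Let $r=\operatorname{rk}(M_k/K_+)/d_k$ and $r'=\operatorname{rk}(M'_k/K'_+)/d_k$. Lemma 4 gives
$$\operatorname{rk}(M'_k/K'_-)/d_k=u-r,\qquad\operatorname{rk}(M_k/K_-)/d_k=m+v-r'.$$
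So $L$ contributes to $\Phi(M)$ the term
$$y_k^r(1+y_k)^{m+v-r-r'}\prod_{j\ne k}y_j^{r_j},$$
and to $\Phi(M')(y')$ the term
$$y_k^{-r'}(1+y_k^{-1})^{u-r-r'}\prod_{j\ne k}(y'_j)^{r_j}=y_k^r(1+y_k)^{v-r-r'}\prod_{j\ne k}y_j^{r_j}.$$
Integrating over $L$ proves (4.2).

On the cluster side, by [FZ, Proposition 6.8] and [DWZ2, Proposition 2.4], there are integers $h,h'$ with
$$g_k=h-h'=-g'_k,\qquad g'_j=g_j+[b_{jk}]_+g_k-b_{jk}h\quad(j\ne k),$$
$$F_x(y)=y_k^{-h'}(1+y_k)^{-g_k}F'_x(y').$$

Suppose that $P$ realizes $x$ on one side. Then $g_k=-m$. By (4.2), on the other side $\Phi$ and the $F$-polynomial differ by the factor $y_k^{\pm h'}$. An $F$-polynomial is divisible by none of its variables [FZ, Proposition 5.2], and $\Phi$ has constant term $1$. So $h'=0$ and the two agree.

Finally $h=g_k$, so $g'_j=g_j+[-b_{jk}]_+g_k$. This is exactly the change of basis $[T_k]=[U]-[T'_k]$. ∎

**Proposition 7.** *Let $T$ be silting and let $(x_1,\dots,x_n)$ be any cluster of $B_T$. There is a two-term presilting object $\bigoplus P_l$ over $T$ such that each $P_l$ is indecomposable and realizes $x_l$, and the classes $[P_l]$ form a basis of $K_0$.*

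*Proof.* We use induction on the distance from the initial cluster, for all $T$ simultaneously. At distance zero take $P_l=T_l[1]$.

Otherwise let $k$ be the first mutation on the way to the cluster. By Lemma 3 and induction, the assertion holds over both the right and the left mutation of $T$ at $k$, with the same $g$-vectors. The $k$-th coordinates of these $n$ vectors are all $\ge0$ or all $\le0$, because $P^0$ and $P^1$ have no common summand.

In the first case, the object over the right mutation $T'$ satisfies $(*)$ for $(T,T')$. In the second case, the object over the left mutation $T''$ satisfies $(*)$ for $(T'',T)$. Apply Lemma 6 to each summand. ∎

### Proof of Theorem C

By Lemma 3 we can choose $T$ with $B_T=B$, taking $T=\Gamma$ if $B=B_0$. Put $\Lambda_B=\Lambda_T$. Let $P$ be an indecomposable object from Proposition 7 realizing $x$, and let $M=\operatorname{Hom}(T,P)$.

*We have $F(M/t^cM)=F_x$ for large $c$.* The grading defines a $\mathbb C^*$-action on the locally free quotients of $M/t^cM$. So we may count only the quotients by graded submodules.

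Choose $q$ and $s\ge0$ such that $M$ and $\Lambda_T$ are generated over $O$ in degrees $\le q$ and $\le s$ respectively. Take $c\geq2$ so large that $t^cM$ lives in degrees $>q+s$.

A graded $O/(t^c)$-direct summand of $M/t^cM$ has a homogeneous basis in degrees $\le q$. It therefore lifts uniquely to a graded $O$-direct summand of $M$. Stability under $\Lambda_T$ can be tested in degrees $\le q+s$, so one summand is a submodule if and only if the other is. Graded submodules of $M$ that are $O$-direct summands correspond to graded submodules of $M[t^{-1}]$. These bijections are constructible and preserve ranks, so $F(M/t^cM)=\Phi(M)=F_x$.

*The algebra $\Lambda_T/(t^c)$ models $B$ for all $c\geq 1$.* Apply $\operatorname{Hom}(T,-)$ to $P^1\to P^0$ and reduce modulo $t^c$. We obtain a complex $\bar P$ of projectives whose cokernel $M/t^cM$ is locally free.

The kernel of (4.1) is a graded local algebra, because $P$ is indecomposable. Since (4.1) is onto, this kernel surjects onto the algebra of chain endomorphisms of $\bar P$. So $\bar P$ is indecomposable.

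For a whole cluster, (4.1) remains onto modulo $t^c$. Hence $\bigoplus\bar P_l$ is presilting with $n$ distinct summands, and it corresponds to a support τ-tilting pair [AIR, §3].

A τ-rigid pair is determined by its $g$-vector [AIR, Theorem 5.5], so $\bar P$ depends only on $x$. Two cluster variables with the same $g$-vector give the same modules for all $c$. They then have the same $F$-polynomial, so they are equal. Finally, each support τ-tilting pair has exactly $n$ mutations [AIR]. Therefore the clusters give exactly the reachable pairs. ∎

## 5. Lowering the exponent $c$

Now let $T=\Gamma$, so that $\Lambda_T=\Lambda\supset R$. Let $N$ be a locally free $\Lambda/(t)$-module, and write $N=X/tX$ as an $R$-module, with $X$ an $R$-lattice. Let $\operatorname{Lift}_c(N)$ be the variety of $\Lambda$-module structures on the $R$-module $X/t^cX$ that reduce to $N$.

**Lemma 8.** *Let $M$ be the lattice of a cluster variable. For all $c\ge1$,*
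$$F(M/t^cM)=\sum_{\mathbf r}y^{\mathbf r}\int_{N\in\operatorname{Quot}_{\mathbf r}(M/tM)}\chi(\operatorname{Lift}_c(N))\,d\chi .$$

*Proof.* Consider the reduction map $\operatorname{Quot}_{\mathbf r}(M/t^cM)\to\operatorname{Quot}_{\mathbf r}(M/tM)$, and let $\mathcal F$ be its fibre over $\varphi:M\twoheadrightarrow N$. Let $\mathcal I$ be the variety of pairs $(\tilde N,\tilde\varphi)$, where $\tilde N\in\operatorname{Lift}_c(N)$ and $\tilde\varphi:M\to\tilde N$ is a homomorphism lifting $\varphi$.

Each $\tilde\varphi$ is surjective by Nakayama's lemma, and we get a surjection $\mathcal I\to\mathcal F$. Its fibres are free orbits of the unipotent group of $R$-automorphisms of $X/t^cX$ that are trivial modulo $t$. So $\chi(\mathcal F)=\chi(\mathcal I)$.

The map $\operatorname{Hom}(P^0,-)\to\operatorname{Hom}(P^1,-)$ is onto for $M$, hence for its quotient $N$. For $\tilde N$ it is a map of free $O/(t^c)$-modules that is onto modulo $t$, so it is a split surjection. Thus its kernel $\operatorname{Hom}(M,\tilde N)$ maps onto $\operatorname{Hom}(M,N)$. So every fibre of $\mathcal I\to\operatorname{Lift}_c(N)$ is a non-empty affine space, and $\chi(\mathcal I)=\chi(\operatorname{Lift}_c(N))$. ∎

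### Proof of Theorem B

Here $W=0$, so every $\operatorname{Lift}_c(N)$ is an affine space. By Lemma 8, $F(M/t^cM)$ is independent of $c$. By Theorem C, $H=H(C,D,\Omega)$ models $B_0$ and the formula holds for every cluster variable.

Locally free $H$-modules have projective dimension at most one [GLS1], so for them rigid and τ-rigid are equivalent. The support tilting exchange graph of locally free $H$-modules is that of a finite-dimensional hereditary algebra [GLS20, Theorem 1.1], and such a graph is connected [Hu]. So every indecomposable rigid locally free module is reachable. ∎

### Proof of Theorem A

Part (1) follows from Theorem C, except for reachability. The $g$-vector cones of the clusters of an orbifold with non-empty boundary are dense in $\mathbb R^n$ [Yu]. Distinct support τ-tilting pairs have cones with disjoint interiors [DIJ]. Hence every pair is reachable.

The variety $\operatorname{Lift}_c(N)$ is the product of an affine space and one factor for each internal triangle. That factor parametrizes the lifts to $Z/(t^c)$ of the differential $\delta$ of a 3-periodic complex of free $Z/(t)$-modules.

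*The case $t=z$.* A lift has the form $\delta+z\delta_1+z^2\delta_2+\cdots$. Rescaling $z$ is a $\mathbb C^*$-action whose only fixed point is $\delta$. So $\chi(\operatorname{Lift}_c(N))=1$, and Lemma 8 and Theorem C give (2).

*The case $t=z^2$ and $c\ge2$.* Over the local ring $Z/(z^2)$ the complex splits as $G\oplus G'\oplus Q$. Here $\delta$ maps $G$ isomorphically onto $G'$, and $\delta|_Q=z\gamma$ for a complex matrix $\gamma$. Lift this decomposition of modules to $Z/(z^{2c})$.

To construct a lift $\tilde\delta$, first choose $\tilde\delta|_G$; these choices form an affine space. Then $\tilde\delta G$ is a complement to $G\oplus Q$, and $\tilde\delta$ must vanish on it. Next write
$$\tilde\delta|_Q=f+\tilde\delta p+q,\qquad f,p:Q\to G,\quad q:Q\to Q,$$
where $f\equiv p\equiv0$ and $q\equiv z\gamma$ modulo $z^2$. The equation $\tilde\delta^2=0$ is equivalent to $f=-pq$ and $q^2=0$, and $p$ is unconstrained. So the factor has the same Euler characteristic as
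$$\{q=z\gamma+z^2\gamma_2+\dots+z^{2c-1}\gamma_{2c-1}\ :\ q^2\equiv0\bmod z^{2c}\}.$$

If $\gamma^2\ne0$, this set is empty, because $c\ge2$. If $\gamma^2=0$, the $\mathbb C^*$-action $q(z)\mapsto s^{-1}q(sz)$ has the single fixed point $z\gamma$. In that case the Euler characteristic is $1$, and the complex lifts to $Z$.

Thus, for every $c\ge2$, the number $\chi(\operatorname{Lift}_c(N))$ is $1$ if $N$ is the reduction of a $\Lambda$-lattice, and $0$ otherwise. By Lemma 8, $F(M/t^cM)$ is the same for all $c\ge2$ and counts the liftable quotients of $M/tM$. By Theorem C it equals $F_x$. This proves (3) and the first assertion of (4). The second assertion is proved in §6. ∎

## 6. Failure for the minimal symmetrizer

Take a square with two points of type B. It has a triangulation with ordinary arcs $1,2,3$, special arcs $4,5$, and quiver
$$1\to2\to3\to1,\qquad4\to1,\qquad5\to2 .$$
Here $(d_i)=(2,2,2,1,1)$, and the cluster algebra is of affine type. Put $\bar Z=\mathbb C[z]/(z^2)$. Define an $A_1$-module $M$ by
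$$M_i=\bar Zu_i\oplus\bar Zv_i,\qquad\delta u_i=v_{i+1},\qquad\delta v_i=0\qquad(i=1,2,3\text{ cyclically}),$$
$$M_4=\mathbb Cu_1\oplus\mathbb C(v_1+zu_1)\subset M_1,\qquad M_5=\mathbb Cu_2\oplus\mathbb C(v_2+zu_2)\subset M_2 .$$

*The module $M$ is indecomposable and τ-rigid.* Let $P(i)$ denote the indecomposable projectives. The part of $M$ on the triangle is $P(1)\oplus P(2)\oplus P(3)$. The radicals of $P(4)$ and $P(5)$ are $P(1)$ and $P(2)$. So there is an exact sequence
$$0\to P(1)\oplus P(2)\to P(3)\oplus P(4)^2\oplus P(5)^2\to M\to0 .$$
Applying $\operatorname{Hom}(-,M)$ gives a map $\mathbb C^{12}\to\mathbb C^8$ with kernel $\operatorname{End}M$.

An endomorphism of the triangle part has the form $u_i\mapsto\lambda_iu_i+\mu_iv_i$, $v_{i+1}\mapsto\lambda_iv_{i+1}$, with $\lambda_i,\mu_i\in\bar Z$. It preserves $M_4$ and $M_5$ exactly when
$$\lambda_1=a+bz,\qquad\lambda_2=\lambda_3=a-bz,\qquad\mu_1=b=-\mu_2$$
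for some $a,b\in\mathbb C$, with $\mu_3$ arbitrary. So $\operatorname{End}M$ is local of dimension $4$, and the map $\mathbb C^{12}\to\mathbb C^8$ is onto. By Theorem A(1), $M=M_x$ for a cluster variable $x$.

*The non-liftable quotients.* Let $N=M/K$ be locally free and not liftable. Then $\gamma^2\ne0$, so the complex $N/zN$ has homology at all three vertices of the triangle. Since $M/zM$ is exact there, the same is true of $K/zK$. This forces
$$K_i=\bar Z(v_i+\nu_izu_i),\qquad\nu_i\in\mathbb C .$$
Every $\nu\in\mathbb C^3$ gives a subcomplex, and on $N$ we have $\delta u_i=-\nu_{i+1}zu_{i+1}$. So $N$ is non-liftable exactly when at least two of the $\nu_i$ are nonzero.

The space $M_4\cap K_1$ is a line if $\nu_1=1$, and is zero otherwise. The same holds for $M_5\cap K_2$ and $\nu_2$. The non-liftable loci are therefore as follows.

| $(\dim K_4,\dim K_5)$ | locus | $\chi$ |
|---|---|---|
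| $(0,0)$ | at least two $\nu_i$ nonzero | $0$ |
| $(1,0)$ or $(0,1)$ | $\mathbb C^2\setminus\{0\}$ | $0$ |
| $(1,1)$ | $\nu_1=\nu_2=1$, $\nu_3\in\mathbb C$ | $1$ |

The liftable quotients contribute $F_x$, by §5. Hence
$$F(M_x)=F_x+y_1y_2y_3y_4y_5 .$$
So the bound $c\ge2$ in Theorem A(3) is sharp. ∎
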